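\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}
\title{Exact equivalence of the modified Camassa-Holm equation with linear dispersion term and its integrable semi-discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The modified Camassa-Holm equation with linear dispersion has an integrable semi-discretization, due to Sheng, Yu and Feng, which is tied to it by soliton solutions and a formal continuum limit. We prove that, at a fixed mesh size $h$, the two equations are the same dynamical system. First, we write the lattice in closed form and realize it as a chain of B\"acklund transformations evaluated at one point. Next, we show that this evaluation, a nonlinear Laguerre expansion, loses no information, and we determine its range. The outcome is a homeomorphism, from the whole finite-energy space of the continuous equation onto an explicit open set of sequences, which intertwines the two flows. No smallness or spectral assumption is needed. Finally, we prove that corresponding solutions converge to each other as $h\to0$ uniformly for all time. For smooth data the difference at site $l$ is at most $K|lh|h^2$ with $K$ independent of $t$, and this order is attained.
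\end{abstract}

\section{Introduction}
This paper studies the modified Camassa-Holm (mCH) equation
\begin{equation}
m_t+2\kappa^2u_x+[m(u^2-u_x^2)]_x=0,\qquad m=u-u_{xx},\qquad \kappa>0,\label{mch}
\end{equation}
together with its integrable semi-discretization. The equation goes back to Fokas \cite{Fokas}, Fuchssteiner \cite{Fuch}, Olver and Rosenau \cite{OR} and Qiao \cite{Qiao}. Wave breaking was studied in \cite{GLOQ}, and global existence by inverse scattering in \cite{YFL}. Matsuno \cite{Mats} rewrote (\ref{mch}) in reciprocal coordinates and found its smooth and multivalued multisolitons.

Sheng, Yu and Feng \cite{SYF} derived a semi-discrete analogue of (\ref{mch}) from the discrete KP equation. They gave its $N$-soliton solutions, checked its formal continuum limit, and asked for a Lax pair. The case $\kappa=0$ was treated in \cite{FHSYY}. Very recently, fully discrete analogues were found for the Camassa-Holm equation \cite{TMO} and, with Lax pairs, for its two-component extension \cite{SFY}. In these works the lattice is related to the differential equation through special solutions and through the limit of vanishing mesh size.

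We show that for (\ref{mch}) no limit is needed. Our main result, Theorem \ref{main}, gives for each fixed mesh size $0<h<2$ (in units where $\kappa=1$) a homeomorphism $\Lambda_h$ of phase spaces such that
\[
\text{lattice flow}=\Lambda_h\circ(\text{mCH flow})\circ\Lambda_h^{-1}.
\]
Thus every finite-energy solution of the mCH equation can be recovered without error from a solution of the lattice. Conversely, every lattice solution in an explicit open set arises in this way. Theorem \ref{unif} then replaces the formal continuum limit by an error bound that does not grow in time. We are not aware of earlier results of either kind for the mCH equation.

Several ingredients come from earlier work. That a B\"acklund chain satisfies a lattice equation was observed by Levi and Benguria \cite{LB}; the new point here is that the resulting map on solutions is one-to-one and has a known range. Exactness in a different sense, for B\"acklund maps used as time steps of finite-dimensional systems, is discussed in \cite{Zullo}. The closest spectral results are those of \cite{Sak,FKKS}, where continuous and discrete skew-self-adjoint Dirac systems are each recovered from their Weyl functions, explicitly so in the rational case. The plan of Section \ref{s31} follows the layer stripping and Plancherel identities of nonlinear Fourier analysis \cite{TT}. Deducing compactness from a conserved quantity at a large spectral parameter is an idea of Killip and Vi\c{s}an \cite{KV}, and our uniqueness lemma uses a Laplace representation in the manner of Simon \cite{Simon}.

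Section \ref{s2} presents the two equations, their Lax pairs and the map $\Lambda_h$. Section \ref{s3} proves the equivalence and the error bound and illustrates them on a soliton. Section \ref{s4} lists some open questions. Four of the lemmas are proved in the appendices.

\section{From the mCH equation to the semi-discrete mCH equation}\label{s2}
Replacing $u(x,t)$ by $\kappa^{-1}u(x,\kappa^{-2}t)$, we take $\kappa=1$. The symbol $\|\cdot\|$ denotes an $L^2$ or $\ell^2$ norm, and $\R_+=(0,\infty)$.

\subsection{The two equations and their phase spaces}
Following \cite{Mats}, put $dy=\sqrt{1+m^2}\,(dx-(u^2-u_x^2)dt)$, $m=\tan\phi$ and $w=u_x$. In the variables $(y,t)$, Eq.~(\ref{mch}) becomes
\begin{equation}
\phi_t=-2w,\qquad u_y=w\cos\phi,\qquad w_y=u\cos\phi-\sin\phi,\label{C}
\end{equation}
and $x$ is recovered from $x_y=\cos\phi$, $x_t=u^2-w^2$. A solution of (\ref{C}) gives a solution of (\ref{mch}) wherever $\cos\phi\neq0$. As in \cite{Mats,SYF}, we allow $\cos\phi$ to change sign, so multivalued profiles are included.

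Fix $0<h<2$, put $c=h/2$ and $\beta=1/c$, and define
\[
\rho(\psi)=\sqrt{1-c^2\sin^2\psi},\qquad s(\psi)=\arcsin(c\sin\psi),\qquad X(\psi)=\ln\frac{\rho+c\cos\psi}{\rho-c\cos\psi}.
\]
Since $\rho^2-c^2\cos^2\psi=1-c^2$, these functions are smooth. They satisfy $s'=c\cos\psi/\rho$, $|s'|\le c$, $X'=-2c\sin\psi/\rho$ and $X\le X(0)$. With $\psi_l=(\phi_l+\phi_{l+1})/2$, the semi-discrete mCH equation is
\begin{equation}
\begin{aligned}
\phi_{l,t}&=-2w_l,\\
\rho(\psi_l)(u_{l+1}-u_l)&=c\,(w_l+w_{l+1})\cos\psi_l,\\
\rho(\psi_l)(w_{l+1}-w_l)&=c\,(u_l+u_{l+1})\cos\psi_l-2c\sin\psi_l.
\end{aligned}\label{L}
\end{equation}
Its moving mesh is given by $x_{l+1}-x_l=X(\psi_l)$ and $x_{l,t}=u_l^2-w_l^2$. These two rules are compatible by (\ref{L}).

On one cell we abbreviate $C=\cos\psi_l$, $S=\sin\psi_l$, $\Delta u=u_{l+1}-u_l$, $\Sigma u=u_l+u_{l+1}$, and likewise for $w$. In terms of $P=u+w$ and $M=u-w$, the spatial parts of (\ref{C}) and (\ref{L}) read
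\begin{gather}
P_y=P\cos\phi-\sin\phi,\qquad M_y=-M\cos\phi+\sin\phi,\label{PM}\\
(\rho-cC)P_{l+1}=(\rho+cC)P_l-2cS,\qquad(\rho+cC)M_{l+1}=(\rho-cC)M_l+2cS.\label{dPM}
\end{gather}
Both systems are invariant under the reflection
\begin{equation}
(y,l,t,w,x)\mapsto(-y,-l,-t,-w,-x).\label{refl}
\end{equation}

We first check that (\ref{L}) is the lattice of \cite{SYF}. For $\kappa=1$ and $b=-h$, the first reduced bilinear equation of \cite[Section 3.1]{SYF}, and the sum of the third and the shifted fourth, are
\begin{align}
f_{l+1}\bar g_l-f_l\bar g_{l+1}&=c\,(f_l\bar g_{l+1}-\bar f_{l+1}g_l),\label{B1}\\
D_t(f_{l+1}\cdot\bar g_l-f_l\cdot\bar g_{l+1})&=\ii c\operatorname{Im}\big[(D_t+2)(f_l\cdot\bar g_{l+1}+f_{l+1}\cdot\bar g_l)\big].\label{B2}
\end{align}
Here $D_tf\cdot g=f_tg-fg_t$, and the bar is complex conjugation.

\begin{lem}\label{bil}
If $f_l,g_l$ are nowhere vanishing solutions of (\ref{B1})--(\ref{B2}), then $\phi_l=2\arg(f_l\bar g_l)$, $u_l=\partial_t\arg(\bar g_l/f_l)$ and $w_l=-\phi_{l,t}/2$ solve (\ref{L}).
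\end{lem}
\begin{proof}
Put $A=f_l\bar g_{l+1}$ and $B=f_{l+1}\bar g_l$. Eq.~(\ref{B1}) says that $A=R+\ii(1-c)T$ and $B=R+\ii(1+c)T$ with $R,T$ real. Hence
\[
AB=R^2-(1-c^2)T^2+2\ii RT=|AB|e^{\ii\psi_l},\qquad
\bar AB=R^2+(1-c^2)T^2+2\ii cRT=|AB|e^{\ii s(\psi_l)}.
\]
We have $\partial_t\arg(\bar AB)=-\Delta u$ and $\psi_{l,t}=-\Sigma w$, which gives the second equation of (\ref{L}).

Write $(\ln(f_l/\bar g_{l+1}))_t=p=p_1+\ii p_2$ and $(\ln(f_{l+1}/\bar g_l))_t=r=r_1+\ii r_2$. Then (\ref{B2}) is $Br-Ap=\ii c\operatorname{Im}(Ap+Br+2A+2B)$, that is,
\[
R(r_1-p_1)=T[(1+c)r_2-(1-c)p_2],\qquad(1-c^2)T(r_1-p_1)+R[(1-c)r_2-(1+c)p_2]=4cT.
\]
Eliminating $r_1-p_1$ gives $\rho(r_2-p_2)-cC(r_2+p_2)=2cS$. As $r_2-p_2=-\Delta w$ and $r_2+p_2=-\Sigma u$, this is the third equation.
\end{proof}

\begin{remark}
The nonlinear form in \cite[Theorem 3.1]{SYF} involves a second angle and several auxiliary quantities. Its mesh, and a coefficient printed in the arXiv version, differ from ours at relative order $h^2$. We work with the closed form (\ref{L}), which follows directly from the bilinear equations and has the same $u_l$.
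\end{remark}

\begin{lem}\label{lax}
Let
\[
U(\phi)=\frac12\begin{pmatrix}-\lambda\cos\phi&(\lambda+1)\sin\phi\\(\lambda-1)\sin\phi&\lambda\cos\phi\end{pmatrix},\qquad
V=\frac1{\lambda^2-1}\begin{pmatrix}-\lambda&(\lambda+1)(u-\lambda w)\\(\lambda-1)(u+\lambda w)&\lambda\end{pmatrix}.
\]
Then $\Psi_y=U\Psi$, $\Psi_t=V\Psi$ is a Lax pair for (\ref{C}). With $L_l=\rho(\psi_l)I+hU(\psi_l)$ and $V_l=V(u_l,w_l)$, the system $\Psi_{l+1}=L_l\Psi_l$, $\Psi_{l,t}=V_l\Psi_l$ is a Lax pair for (\ref{L}).
\end{lem}
\begin{proof}
For $Z=U_t-V_y+[U,V]$ one finds $Z_{11}=\frac\lambda2(\phi_t+2w)\sin\phi$ and
\[
(\lambda-1)Z_{12}=\tfrac12(\lambda^2-1)(\phi_t+2w)\cos\phi+\lambda(w_y-u\cos\phi+\sin\phi)-(u_y-w\cos\phi).
\]
For $Z=L_{l,t}-V_{l+1}L_l+L_lV_l$ one finds $Z_{11}=cS[\lambda(\psi_{l,t}+\Sigma w)-\Delta u-cC\psi_{l,t}/\rho]$ and
\[
(\lambda-1)Z_{12}=\lambda^2cC(\psi_{l,t}+\Sigma w)+\lambda(\rho\Delta w-cC\Sigma u+2cS)-(\rho\Delta u+cC\psi_{l,t}).
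\]
In both cases $Z_{22}(\lambda)=Z_{11}(-\lambda)$ and $Z_{21}(\lambda)=-Z_{12}(-\lambda)$.
\end{proof}

Let $\cX$ be the set of continuous real functions $\phi$ such that $\phi-2\pi n_\pm\in H^1(\R_\pm)$ for some integers $n_\pm$. Let $\widehat\cY$ be the set of real sequences $(\phi_l)_{l\in\Z}$ such that $\phi_l-2\pi n_\pm$ is square summable as $l\to\pm\infty$. Each pair $(n_-,n_+)$ labels a component, which carries the $H^1$ or the $\ell^2$ distance. We write $E(\phi)=\int_\R(1-\cos\phi)\,dy$.

\begin{lem}\label{wp}
For $\phi\in\cX$, Eq.~(\ref{PM}) has a unique bounded solution. On sets where $E$ is bounded, the map $\phi\mapsto(u,w)$ is bounded and Lipschitz from the $L^2$ distance into $H^1$. System (\ref{C}) defines a global continuous flow $T^t$ on $\cX$, which conserves $E$ and $\int(\phi_y^2+\sin^2\phi)\,dy$. Likewise, (\ref{dPM}) has a unique bounded solution, and with this solution (\ref{L}) is a locally Lipschitz differential equation on $\widehat\cY$.
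\end{lem}
\begin{proof}
Nonzero homogeneous solutions of (\ref{PM}) are unbounded, and
\[
P(y)=\int_y^\infty\exp\Big(-\int_y^{y'}\cos\phi\Big)\sin\phi(y')\,dy',
\]
with the mirror formula for $M$. The kernel is at most $e^{E-|y-y'|}$. Moreover $|\cos\phi-\cos\tilde\phi|\le(|\sin\frac\phi2|+|\sin\frac{\tilde\phi}2|)|\phi-\tilde\phi|$, so
\begin{equation}
\|\cos\phi-\cos\tilde\phi\|_{L^1}\le\big(E(\phi)^{1/2}+E(\tilde\phi)^{1/2}\big)\|\phi-\tilde\phi\|.\label{L1}
\end{equation}
Young's inequality gives the stated bounds in $L^2\cap L^\infty$, and (\ref{PM}) then gives them in $H^1$. So $\phi_t=-2w$ is locally well posed. The identities
\[
(\cos\phi)_t=(u^2-w^2)_y,\qquad(\phi_y^2+\sin^2\phi)_t=-4(u\sin\phi+\cos\phi)_y
\]
give the two conservation laws, and the first makes the flow global.

On the lattice, $P_l=\sum_{j\ge l}e^{x_l-x_j}r(\psi_j)$ with $r=2cS/(\rho+cC)$. Here $x_j-x_l\ge(j-l)X(0)-\sum_i(X(0)-X(\psi_i))$. The sequence $X(0)-X(\psi_i)$ is a locally Lipschitz function on $\widehat\cY$ with values in $\ell^1$, so the same argument applies.
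\end{proof}
We denote the lattice flow, so far only local in time, by $T_h^t$.

\subsection{From the B\"acklund chain to the lattice}
The construction rests on the angular form of the Riccati equation of the Zakharov-Shabat system,
\begin{equation}
\mu'=\lambda\sin\mu-q,\qquad\lambda>0,\label{R}
\end{equation}
where $q$ is real and belongs to $L^2(\R_+)$ or $L^2(\R)$.

\begin{lem}\label{ric}
(a) Every solution of (\ref{R}) has $\mu',\sin\mu\in L^2$ and tends to a multiple of $\pi$ at each infinite end.

(b) Exactly one solution, denoted $\mu=R_\lambda q$, tends to $0$ at $+\infty$. The map $R_\lambda:L^2(\R_+)\to H^1(\R_+)$ is a homeomorphism, and
\begin{equation}
\int_y^\infty q^2=\int_y^\infty(\mu'^2+\lambda^2\sin^2\mu)+2\lambda(1-\cos\mu(y)).\label{id}
\end{equation}
In particular, $|R_\lambda q|\le\pi/2$ if $\|q\|^2\le2\lambda$.
\end{lem}
\begin{proof}
Integrating $q^2=\mu'^2+\lambda^2\sin^2\mu+2\lambda(\cos\mu)'$ shows that $\mu'\in L^2$ and $\sin\mu\in H^1$. This gives (a) and (\ref{id}). The difference $\delta$ of two solutions tending to $0$ obeys $\delta'=\lambda(1+o(1))\delta$, so it vanishes.

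The map $\mu\mapsto\lambda\sin\mu-\mu'$ is smooth from $H^1(\R_+)$ to $L^2(\R_+)$. Its derivative $\lambda\cos\mu-\partial_y$ is invertible, by the kernel bound in the proof of Lemma \ref{wp}. It is therefore an injective local diffeomorphism, and its range contains a ball about $0$. For general $q$, this gives a decaying solution on a half-line on which $q$ is small, and the solution continues to the left.
\end{proof}

With $\alpha=R_\beta q$, define the Darboux transform
\[
\cD q=2\beta\sin\alpha-q=\beta\sin\alpha+\alpha'.
\]
Its restriction to $(y,\infty)$ depends only on the restriction of $q$. Since $q^2-(\cD q)^2=4\beta(\cos\alpha)'$,
\begin{equation}
\int_y^\infty q^2-\int_y^\infty(\cD q)^2=4\beta(1-\cos\alpha(y)).\label{flux}
\end{equation}
We also put $G_\pm(\psi)=\psi\pm s(\psi)$. These are increasing bi-Lipschitz diffeomorphisms of $\R$ which fix the multiples of $\pi$.

\begin{lem}\label{bt}
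Let $\phi\in\cX$ and $q=\sin\phi-\phi_y$. The equation
\begin{equation}
c\,\psi_y=\rho(\psi)\sin(\psi-\phi)\label{BT}
\end{equation}
has exactly one solution with $\psi(+\infty)=\phi(+\infty)$. The function $\phi^+=\cB\phi:=2\psi-\phi$ lies in $\cX$, satisfies $E(\phi^+)\le E(\phi)$, and
\begin{equation}
R_\beta q=s(\psi)-\frac{\phi^+-\phi}2,\qquad\sin\phi^+-\phi^+_y=\cD q,\qquad X(\psi)_y=\cos\phi^+-\cos\phi.\label{rel}
\end{equation}
\end{lem}
\begin{proof}
For any $\psi$, put $d=\psi-\phi$ and $\alpha=s(\psi)-d=\phi-G_-(\psi)$. Then $\beta\sin\alpha=S\cos d-\beta\rho\sin d$ and $\sin\phi=S\cos d-C\sin d$, whence
\[
\alpha_y-\beta\sin\alpha+q=-G_-'(\psi)\,(\psi_y-\beta\rho\sin d).
\]
So the required solution is $\psi=G_-^{-1}(\phi-R_\beta q)$, and $\phi^+\in\cX$ by Lemma \ref{ric}(a). Next, $q+\sin\phi^+-\phi_y^+=2S\cos d-2\psi_y=2\beta\sin\alpha$. Finally, $X(\psi)_y=-2S\sin d=\cos\phi^+-\cos\phi$. Integration gives $E(\phi)-E(\phi^+)=X(0)-X(\psi(-\infty))\ge0$.
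\end{proof}

Call a triple $(\phi,u,w)$ of continuous functions on $\R^2$ a \emph{regular solution} if it satisfies (\ref{C}) pointwise, $\phi(\cdot,t)\in\cX$ for all $t$, and $u,w\to0$ as $|y|\to\infty$ locally uniformly in $t$. The orbits of $T^t$ are regular solutions.

\begin{lem}\label{comm}
Let $(\phi,u,w)$ be a regular solution and let $\phi^+(\cdot,t)=\cB\phi(\cdot,t)$. Define $(u^+,w^+)$ at each point $(y,t)$ by (\ref{dPM}), with $(\phi,u,w)$ at site $l$ and $(\phi^+,u^+,w^+)$ at site $l+1$. Then $(\phi^+,u^+,w^+)$ is a regular solution.
\end{lem}
See Appendix \ref{appA} for the proof. For $\phi\in\cX$ and $l\ge0$, put
\[
\phi^{(l)}=\cB^l\phi,\qquad\phi^{(-l)}(y)=(\cB^l\check\phi)(-y),\quad\text{where }\check\phi(y)=\phi(-y),
\]
and define
\begin{equation}
\Lambda_h\phi=\big(\phi^{(l)}(0)\big)_{l\in\Z}.\label{Lam}
\end{equation}
By Lemma \ref{comm} and the symmetry (\ref{refl}), $\Lambda_h$ sends regular solutions of (\ref{C}) to solutions of (\ref{L}).

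\section{Exact equivalence of the two equations}\label{s3}
We now invert $\Lambda_h$. Subsection \ref{s31} treats the iteration of $\cD$ on a half-line, and Subsection \ref{s32} returns to the mCH equation.

\subsection{A nonlinear Laguerre transform}\label{s31}
For $q\in L^2(\R_+)$ put $a(q)=(R_\beta q)(0)$ and
\[
\cL q=(a_l)_{l\ge0},\qquad a_l=a(\cD^lq).
\]
To first order in $q$, one has $a_l=(-1)^l\int_0^\infty e^{-\beta y}\mathrm L_l(2\beta y)q(y)\,dy$, where $\mathrm L_l$ is the Laguerre polynomial. This explains the name. We begin with a single step.

\begin{lem}\label{step}
The map $q\mapsto(a(q),\cD q)$ is a homeomorphism of $L^2(\R_+)$ onto
\[
\{(a_0,p)\in\R\times L^2(\R_+):\ |a_0+a(p)|<\pi\}.
\]
\end{lem}
\begin{proof}
By Lemma \ref{ric} it suffices to study $\alpha\mapsto(\alpha(0),\alpha'+\beta\sin\alpha)$ on $H^1(\R_+)$. This map is injective. It is a local diffeomorphism, because $1-\cos\alpha\in L^1$ and so the initial value problem for $\partial_y+\beta\cos\alpha$ has an exponentially decaying kernel.

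To find the range, solve $\alpha'=p-\beta\sin\alpha$ with $\alpha(0)=a_0$. Then $\pi-\alpha$ solves (\ref{R}) with $(\lambda,q)=(\beta,p)$, and $\alpha\in H^1$ exactly when $\pi-\alpha\to\pi$. The solutions of (\ref{R}) are ordered, each tends to a multiple of $\pi$, and $R_\beta p+2\pi n$ is the only one tending to $2\pi n$. Hence those tending to $\pi$ are the ones strictly between $R_\beta p$ and $R_\beta p+2\pi$. At $y=0$ this reads $a(p)<\pi-a_0<a(p)+2\pi$.
\end{proof}

The next lemma is Bianchi's permutability formula together with its conservation law. For $\lambda>\beta$ let $k=(\beta+\lambda)/(\beta-\lambda)$, so that $|k|>1$. Let $F_\lambda$ be the diffeomorphism of $\R$ with $F_\lambda(0)=0$ and $\tan(F_\lambda(\theta)/2)=k\tan(\theta/2)$. For $q\in L^2(\R)$ and $2\lambda\ge\|q\|^2$, put
\[
J_\lambda(q)=\int_\R(1-\cos R_\lambda q)\,dy,
\]
which is finite by Lemma \ref{ric}.

\begin{lem}\label{bianchi}
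Let $\lambda>\beta$ and $\alpha=R_\beta q$. Then
\begin{equation}
R_\lambda\cD q=F_\lambda(R_\lambda q-\alpha)-\alpha.\label{perm}
\end{equation}
If $q\in L^2(\R)$ and $\cos\alpha(-\infty)=1$, then $\|\cD q\|=\|q\|$, and $J_\lambda(\cD q)=J_\lambda(q)$ whenever $2\lambda\ge\|q\|^2$.
\end{lem}
\begin{proof}
Put $\mu=R_\lambda q$, $2B=\mu-\alpha$, $2A=F_\lambda(2B)$ and $N=\cos^2B+k^2\sin^2B$. Then $(\cos A,\sin A)=N^{-1/2}(\cos B,k\sin B)$ and $A'=kB'/N$. By (\ref{R}),
\[
2B'=\lambda\cos\alpha\sin2B-\sin\alpha\,[(\beta-\lambda)\cos^2B+(\beta+\lambda)\sin^2B].
\]
Multiplying by $k/N$ gives
\[
2A'=\lambda\cos\alpha\sin2A-\sin\alpha\,[(\beta+\lambda)\cos^2A+(\beta-\lambda)\sin^2A]=\lambda\sin(2A-\alpha)-\beta\sin\alpha.
\]
So $\mu^+=2A-\alpha$ solves (\ref{R}) with potential $\cD q$ and tends to $0$. This proves (\ref{perm}). Next,
\[
\cos2B-\cos2A=\frac{(k^2-1)\sin^22B}{2N},\qquad\sin2B+\sin2A=\frac{(k+1)(\cos^2B+k\sin^2B)\sin2B}N.
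\]
Since $2\lambda=(k-1)(\beta-\lambda)$, these identities give
\[
\lambda(\cos\mu-\cos\mu^+)=\frac{(k^2-1)B'\sin2B}N=(\ln N)'.
\]
If $\cos\alpha(-\infty)=1$, then $\|\cD q\|=\|q\|$ by (\ref{flux}). If also $2\lambda\ge\|q\|^2$, then $\mu(-\infty)=0$. So $N\to1$ at both ends, and $J_\lambda$ is preserved.
\end{proof}

\begin{lem}[completeness]\label{compl}
For every $q\in L^2(\R_+)$, $\cD^lq\to0$ in $L^2(\R_+)$ as $l\to\infty$.
\end{lem}

\begin{lem}[uniqueness]\label{BM}
If $q,\tilde q\in L^2(\R_+)$ and $(R_\lambda q)(0)=(R_\lambda\tilde q)(0)$ for all large $\lambda$, then $q=\tilde q$.
\end{lem}
These are proved in Appendices \ref{appB} and \ref{appC}. The second is a statement of Borg-Marchenko type (compare \cite{Sak}), and we prove it in the form needed here.

\begin{theo}\label{lag}
The map $\cL$ is a homeomorphism of $L^2(\R_+)$ onto
\[
\cA=\{(a_l)_{l\ge0}\in\ell^2:\ |a_l+a_{l+1}|<\pi\text{ for all }l\},
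\]
and
\begin{equation}
\int_0^\infty q^2\,dy=4\beta\sum_{l\ge0}(1-\cos a_l).\label{pars}
\end{equation}
\end{theo}
\begin{proof}
\emph{Continuity.} Summing (\ref{flux}) at $y=0$ and using Lemma \ref{compl} gives (\ref{pars}). The ball $\Omega=\{\|q\|^2\le2\beta\}$ is invariant under $\cD$. On $\Omega$ we have $|a_l|\le\pi/2$, so (\ref{pars}) gives $\|\cL q\|^2\le\|q\|^2/\beta$. Every $q$ has $\cD^nq\in\Omega$ for large $n$. Together with Lemma \ref{step}, this shows $\cL q\in\cA$. Each $a_l$ and each $\cD^n$ is continuous, and the tail $(a_l)_{l\ge n}=\cL\cD^nq$ is small when $\cD^nq$ is small. By Lemma \ref{compl}, $\cL$ is continuous.

\emph{Injectivity.} Suppose $\cL q=\cL\tilde q=(a_l)$, and fix $\lambda>\beta$. Put $\nu_l=(R_\lambda\cD^lq)(0)$ and define $\tilde\nu_l$ likewise. By (\ref{perm}), both sequences obey
\[
\nu_{l+1}=F_\lambda(\nu_l-a_l)-a_l.
\]
Both tend to $0$ by Lemma \ref{compl}. As $|F_\lambda'(0)|>1$, the difference $|\nu_l-\tilde\nu_l|$ is nondecreasing for large $l$, and so it vanishes for large $l$. Since $F_\lambda$ is injective, $\nu_0=\tilde\nu_0$. Lemma \ref{BM} gives $q=\tilde q$.

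\emph{Weak continuity on $\Omega$.} Let $q^n\rightharpoonup q$ in $\Omega$. By (\ref{id}), the functions $R_\beta q^n$ are bounded in $H^1(\R_+)$. Any weak limit point solves (\ref{R}) with potential $q$, and so equals $R_\beta q$. Thus $a(q^n)\to a(q)$ and $\cD q^n\rightharpoonup\cD q$. By induction, every coordinate of $\cL q^n$ converges to that of $\cL q$.

\emph{The inverse on the unit ball.} Let $\|(a_l)\|\le1$, so that $|a_l|+|a_{l+1}|<\pi$. Starting from $p=0$ and inverting the map of Lemma \ref{step} $n$ times, we obtain $q^n$ with $\cL q^n=(a_0,\dots,a_{n-1},0,0,\dots)$. By (\ref{pars}), $q^n\in\Omega$. Any weak limit point $q$ satisfies $\cL q=(a_l)$.

Now take a convergent sequence in the unit ball of $\ell^2$. By weak continuity and injectivity, the preimages converge weakly to the preimage of the limit. Their norms converge to its norm by (\ref{pars}). So they converge strongly.

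\emph{The inverse on $\cA$.} Given a point of $\cA$, choose $n$ such that $\|(a_l)_{l\ge n}\|<1$ in a neighbourhood of it. Invert $\cL$ on this tail, and then invert the map of Lemma \ref{step} $n$ times. The conditions $|a_l+a_{l+1}|<\pi$ are exactly what these steps require, and each step is continuous.
\end{proof}

\subsection{The equivalence theorem}\label{s32}
Consider the open set
\[
\cY=\{(\phi_l)\in\widehat\cY:\ |\phi_{l+1}-\phi_{l-1}|<2\pi\ \text{ for all }l\ne0\}.
\]
We can now state our main result.

\begin{theo}\label{main}
Let $0<h<2$.
\begin{enumerate}
\item[(i)] $\Lambda_h$ is a homeomorphism of $\cX$ onto $\cY$, and it preserves $(n_-,n_+)$.
\item[(ii)] Every solution of (\ref{L}) with data in $\cY$ is global and stays in $\cY$, and
\[
T_h^t\circ\Lambda_h=\Lambda_h\circ T^t\qquad\text{for all }t\in\R.
\]
For corresponding solutions with $x_0(0)=x(0,0)$, one has $(\phi_0,u_0,w_0,x_0)(t)=(\phi,u,w,x)(0,t)$ for all $t$.
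\item[(iii)] If $(\phi_l)=\Lambda_h\phi$, then
\begin{align*}
\int_\R(1-\cos\phi)\,dy&=\sum_{l\in\Z}\big(X(0)-X(\psi_l)\big),\\
\int_\R(\phi_y^2+\sin^2\phi)\,dy&=\frac8h\sum_{l\in\Z}\Big(1-\rho(\psi_l)\cos\frac{\phi_{l+1}-\phi_l}2\Big).
\end{align*}
\end{enumerate}
\end{theo}

Before the proof we comment on the set $\cY$. It contains every square summable sequence with $|\phi_l|<\pi$. More generally, (\ref{L}) is unchanged when multiples of $4\pi$ are added to the $\phi_l$. Suppose that $(\phi_l)\in\widehat\cY$ and $\phi_{l+1}-\phi_{l-1}\notin2\pi+4\pi\Z$ for $l\ne0$. Then such additions bring the sequence into $\cY$: adjust the even sites outward from $l=0$, and the odd sites inward from $\pm\infty$. So the theorem describes the lattice solutions for an open dense set of data in $\widehat\cY$.

\begin{proof}
(i) The entries of $\Lambda_h\phi$ with $l\ge0$ depend only on $\phi|_{\R_+}$, and those with $l\le0$ only on $\phi|_{\R_-}$. On both sides of the map, the two halves are coupled only through $\phi_0=\phi(0)$. Also $\cB$ commutes with adding $2\pi$. It therefore suffices to show that $\phi\mapsto(\phi_l)_{l\ge0}$ is a homeomorphism of $H^1(\R_+)$ onto
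\[
\cY_+=\{(\phi_l)_{l\ge0}\in\ell^2:\ |\phi_{l+2}-\phi_l|<2\pi\text{ for all }l\ge0\}.
\]

Let $q=\sin\phi-\phi_y$ and $(a_l)=\cL q$. By Lemma \ref{ric} and Theorem \ref{lag}, $\phi\mapsto(a_l)$ is a homeomorphism of $H^1(\R_+)$ onto $\cA$. By (\ref{rel}), $\phi^{(l)}=R_1\cD^lq$, which tends to $0$ in $H^1(\R_+)$. In particular $\phi_l\to0$. Again by (\ref{rel}),
\begin{equation}
a_l=s(\psi_l)-\tfrac12(\phi_{l+1}-\phi_l).\label{dM}
\end{equation}
This relation says that $\phi_l-a_l=G_-(\psi_l)$ and $\phi_{l+1}+a_l=G_+(\psi_l)$. Equivalently,
\begin{equation}
\phi_l=a_l+\Theta(\phi_{l+1}+a_l),\qquad\Theta=G_-\circ G_+^{-1}.\label{rec}
\end{equation}
Here $\Theta(0)=0$ and $\Theta'(0)=(1-c)/(1+c)\in(0,1)$.

Let $(a_l)$ be any element of $\ell^2$. On a tail where it is small, the right side of (\ref{rec}) is a contraction of a small ball, both in $\ell^2$ and in $\ell^\infty$. The earlier entries are then fixed by the recursion. Hence (\ref{rec}) has exactly one solution tending to $0$. This solution lies in $\ell^2$ and depends continuously on $(a_l)$. So (\ref{dM}) is a homeomorphism of $\ell^2$, and its inverse sends $\cL q$ to $(\phi^{(l)}(0))_{l\ge0}$.

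It remains to identify the preimage of $\cA$ under (\ref{dM}). We have
\[
a_l+a_{l+1}=G_+(\psi_l)-G_-(\psi_{l+1}),\qquad G_+(\psi_l)\pm\pi=G_-(\psi_l\pm\pi).
\]
Since $G_-$ is increasing, $|a_l+a_{l+1}|<\pi$ is equivalent to $|\psi_{l+1}-\psi_l|<\pi$, that is, to $|\phi_{l+2}-\phi_l|<2\pi$. The preimage is therefore $\cY_+$.

(ii) By (i), $t\mapsto\Lambda_hT^t\phi$ is a continuous curve in $\cY$. By Lemma \ref{comm} it satisfies (\ref{L}) entry by entry, with $(u_l,w_l)$ the values at $y=0$ of the fields $(u^{(l)},w^{(l)})$ attached to $\phi^{(l)}$. These are bounded in $l$, by Lemma \ref{wp} and $E(\phi^{(l)})\le E(\phi)$. So they form the unique bounded solution of (\ref{dPM}). The curve thus solves the integral form of the lattice equation in $\widehat\cY$, and by uniqueness it equals $T_h^t\Lambda_h\phi$. By (i), this accounts for all data in $\cY$. The last claim holds because $\phi^{(0)}=\phi$ and $x_{0,t}=u_0^2-w_0^2$.

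(iii) By (\ref{rel}), $\int_0^\infty(\cos\phi^{(l+1)}-\cos\phi^{(l)})\,dy=X(0)-X(\psi_l)$. Summing over $l\ge0$ gives the first identity on $\R_+$. Next, (\ref{dM}) gives
\[
4\beta(1-\cos a_l)=4\beta\Big(1-\rho(\psi_l)\cos\frac{\phi_{l+1}-\phi_l}2\Big)+2(\cos\phi_{l+1}-\cos\phi_l).
\]
Insert this into (\ref{pars}) and use (\ref{id}) with $\lambda=1$, $y=0$. The terms $2(1-\cos\phi_0)$ cancel, leaving the second identity on $\R_+$. Adding the reflected identities finishes the proof.
\end{proof}

\begin{remark}
The inverse of $\Lambda_h$ is constructive. On each half-line one computes $a_l$ from (\ref{dM}), truncates at a large index $n$, and solves $\alpha_l'=q_{l+1}-\beta\sin\alpha_l$, $\alpha_l(0)=a_l$, $q_l=2\beta\sin\alpha_l-q_{l+1}$ downward from $q_n=0$. As $n\to\infty$, $R_1q_0$ converges in $H^1(\R_+)$ to $\phi-2\pi n_+$. The theorem also shows that the lattice flows for any two mesh sizes in $(0,2)$ are conjugate on $\cY$.
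\end{remark}

\subsection{The continuum limit, uniformly in time}
The site $l=0$ is exact by Theorem \ref{main}. We now compare the other sites with the continuous solution directly, without applying $\Lambda_h^{-1}$.

\begin{theo}\label{unif}
Let $\phi^0\in\cX$. Let $(\phi,u,w,x)$ solve (\ref{C}) with data $\phi^0$, and let $(\phi_l,u_l,w_l,x_l)$ solve (\ref{L}) with data $\Lambda_h\phi^0$ and $x_0(0)=x(0,0)$. Put
\[
\mathcal E_l=\sup_{t\in\R}\big|(\phi_l,u_l,w_l,x_l)(t)-(\phi,u,w,x)(lh,t)\big|.
\]
There is $h_0>0$, depending only on bounds for $E(\phi^0)$ and $\|\phi^0_y\|$, such that the following hold for $0<h\le h_0$ and all $l\in\Z$.
\begin{enumerate}
\item[(i)] $\mathcal E_l\le K(1+|lh|)\,h^{1/3}$, where $K$ depends only on the same bounds.
\item[(ii)] If $\phi^0_y\in H^3$, then $\mathcal E_l\le K|lh|\,h^2$, where $K$ depends only on bounds for $E(\phi^0)$ and $\|\phi_y^0\|_{H^3}$.
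\end{enumerate}
\end{theo}

We need one more lemma, proved in Appendix \ref{appD}. Note that $q=\sin\phi-\phi_y$ has $\|q\|^2=\int_\R(\phi_y^2+\sin^2\phi)\,dy$, which is conserved in time.

\begin{lem}\label{sob}
Suppose $\phi_y^0\in H^\infty(\R)$ and $\|q\|^2\le2\beta$. Then $\|\phi_y^{(l)}(\cdot,t)\|_{H^3}\le K$ for all $l\ge0$ and $t\in\R$, where $K$ depends only on bounds for $E(\phi^0)$ and $\|\phi^0_y\|_{H^3}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{unif}]
By (\ref{refl}) we may take $l\ge0$. Fix $t$, and put $x^{(0)}=x$ and $x^{(j+1)}=x^{(j)}+X\big((\phi^{(j)}+\phi^{(j+1)})/2\big)$. Then $x^{(j)}_y=\cos\phi^{(j)}$ by (\ref{rel}). Write $v^{(j)}=(\phi^{(j)},u^{(j)},w^{(j)},x^{(j)})$. By Theorem \ref{main}, the quantity to be estimated is $v^{(l)}(0)-v^{(0)}(lh)$.

Choose $h_0\le1$ so that $\|q\|^2\le2\beta$. Then $E(\phi^{(j)})\le E(\phi^0)$ and $\|\phi_y^{(j)}\|\le\|q\|$ for all $j\ge0$. Consider one step $\phi\mapsto\phi^+$ of the chain, with $d=\psi-\phi=s(\psi)-\alpha$. By (\ref{id}), $|d|\le Kh^{1/2}$, which is at most $1$ if $h_0$ is small. Then (\ref{BT}) gives $|d|\le Kh|\psi_y|$. With $e=d-\rho\sin d$,
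\begin{equation}
\phi=\psi-c\psi_y-e,\qquad\phi^+=\psi+c\psi_y+e,\qquad|e|\le K(|d|^3+h^2|d|).\label{one}
\end{equation}

(i) Here $\|e\|\le Kh^2$. The operator $\mathcal C=(1+c\partial_y)(1-c\partial_y)^{-1}$ acts on bounded functions, preserves limits at $\pm\infty$, and is unitary on $L^2$. By (\ref{one}), $\phi^+=\mathcal C\phi+(\mathcal C+1)e$. Hence $\|\phi^{(l)}-\mathcal C^l\phi^{(0)}\|\le Klh^2$. The symbol of $\mathcal C$ is $e^{2\ii\arctan c\xi}$, and
\[
|\xi|^{-1}\big|e^{2\ii l\arctan c\xi}-e^{\ii lh\xi}\big|\le|\xi|^{-1}\min(2,\,lh^3|\xi|^3/12)\le K(lh^3)^{1/3}.
\]
Applying this multiplier to $\phi^{(0)}_y$, we obtain
\[
\varepsilon:=\|\phi^{(l)}-\phi^{(0)}(\cdot+lh)\|\le K(1+lh)h^{2/3}.
\]
The derivative of this difference is bounded in $L^2$, so its supremum is at most $K\varepsilon^{1/2}$. By Lemma \ref{wp}, the errors in $u$ and $w$ are at most $K\varepsilon$. The function $x^{(l)}-x^{(0)}(\cdot+lh)$ tends to $l(X(0)-h)=O(lh^3)$ at $+\infty$, and by (\ref{L1}) its derivative has $L^1$ norm at most $K\varepsilon$. This proves (i).

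(ii) By mollification and the continuity of $T^t$ and $\Lambda_h$, we may assume $\phi_y^0\in H^\infty$. By Lemma \ref{sob} and (\ref{PM}), the first three $y$-derivatives of every $v^{(j)}$ are bounded, uniformly in $j$, $t$ and $h$. So $e=O(h^3)$ uniformly, and the trapezoidal rule gives
\[
\phi^+(y)-\phi(y+h)=\psi(y)-\psi(y+h)+c\,\big(\psi_y(y)+\psi_y(y+h)\big)+O(h^3)=O(h^3).
\]
Also $\phi(y+c)=\psi(y)+O(h^2)$ by (\ref{one}), and $X(\psi)=h\cos\psi+O(h^3)$. The midpoint rule gives $x^+(y)-x(y+h)=O(h^3)$. Applied to (\ref{PM}), with $\rho=1+O(h^2)$, it gives
\[
(\rho-cC)P(y+h)=(\rho+cC)P(y)-2cS+O(h^3),
\]
where $\rho,C,S$ are evaluated at $\psi(y)$. Comparison with (\ref{dPM}) yields $P^+(y)-P(y+h)=O(h^3)$, and $M$ is treated in the same way. Thus $|v^{(j+1)}(y)-v^{(j)}(y+h)|\le Kh^3$ for all $j$ and $y$, and
\[
|v^{(l)}(0)-v^{(0)}(lh)|\le\sum_{j=0}^{l-1}\big|v^{(j+1)}((l-j-1)h)-v^{(j)}((l-j)h)\big|\le Klh^3.\qedhere
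\]
\end{proof}

\subsection{One-soliton solutions}
Let $q=2k\operatorname{sech}ky$ with $0<k<1$. For $\lambda>k$ define $\epsilon_\lambda$ by $\tanh\epsilon_\lambda=k/\lambda$. Substitution into (\ref{R}) shows that
\[
\tan\frac{R_\lambda q}2=\frac{\sinh\epsilon_\lambda}{\cosh(ky+\epsilon_\lambda)},\qquad2\lambda\sin R_\lambda q-q=q\Big(\cdot+\frac{2\epsilon_\lambda}k\Big).
\]
For $\lambda=1$ this is, up to translation, the profile of the soliton of \cite{Mats},
\[
\phi=\Phi(y-\omega t),\qquad\Phi(y)=2\arctan\frac{\sinh\epsilon_1}{\cosh ky},\qquad\omega=\frac2{1-k^2}.
\]
For $\lambda=\beta$ it shows that $\cB$ acts on this soliton as a translation. Therefore
\[
\phi_l(t)=\Phi(l\eta-\omega t),\qquad\eta=\frac1k\ln\frac{1+ck}{1-ck}=h+\frac{k^2h^3}{12}+O(h^5).
\]
The factor $e^{k\eta}$ is the lattice factor of the one-soliton solution in \cite{SYF}, with $k=2p$. As $h\to0$ with $lh$ fixed,
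\[
\sup_t|\phi_l(t)-\phi(lh,t)|=\frac{k^2}{12}\|\Phi'\|_{L^\infty}\,|lh|\,h^2\,(1+o(1)).
\]
So neither the order $h^2$ nor the factor $|lh|$ in Theorem \ref{unif}(ii) can be improved.

\section{Conclusion}\label{s4}
We have shown that the semi-discrete mCH equation is the mCH equation written in other coordinates, for every mesh size $0<h<2$ and all finite-energy data. As $h\to0$ these coordinates approach point values on bounded sets of labels $y$, uniformly in time.

The time-uniform bound uses the prepared data $\Lambda_h\phi^0$, and we make no such claim for the sampled data $\phi^0(lh)$. Three questions remain open. First, on which subsets of $\cY$ is $\Lambda_h^{-1}$ Lipschitz or H\"older continuous? This would govern its use in computation. Second, is there an analogue for periodic lattices? Third, Theorem \ref{lag} does not involve the time evolution. Does it yield the same equivalence for the semi-discrete short pulse and generalized sine-Gordon equations, and is there a version for the case $\kappa=0$ of \cite{FHSYY}?

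\appendix
\section{Proof of Lemma \ref{comm}}\label{appA}
\emph{The equations in $y$.} At a fixed time let $\psi$ be any solution of (\ref{BT}), and put $d=\psi-\phi$, $\phi^+=\psi+d$. By (\ref{dPM}), $P^+=e^X(P-r)$ with $r=2cS/(\rho+cC)$. From (\ref{BT}),
\[
X_y=\cos\phi^+-\cos\phi,\qquad r_y=\frac{2(\rho C+cS^2)\sin d}{\rho+cC}.
\]
Therefore
\begin{align*}
(\rho-cC)(P^+_y-P^+\cos\phi^+)&=(\rho+cC)(r\cos\phi-\sin\phi-r_y)\\
&=2cS(C\cos d+S\sin d)-(\rho+cC)(S\cos d-C\sin d)-2(\rho C+cS^2)\sin d\\
&=-(\rho-cC)\sin\phi^+.
\end{align*}
So $P^+$ satisfies (\ref{PM}) with $\phi^+$. The substitution $(y,c)\mapsto(-y,-c)$ gives the same for $M^+$.

\emph{Compatibility.} Regard $F=\beta\rho\sin(\psi-\phi)$ and $\Gamma=-(w+w^+)$ as functions of $(\psi,y,t)$. Differentiate $\Gamma$ along a solution of (\ref{BT}) through an arbitrary point. The previous step and the third equation of (\ref{L}) give
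\[
\Gamma_y+\Gamma_\psi F=-(u\cos\phi-\sin\phi)-(u^+\cos\phi^+-\sin\phi^+)=S\,\Delta u\sin d-\beta\rho\,\Delta w\cos d.
\]
On the other hand $\Gamma-\phi_t=-\Delta w$, and $\beta\rho'\Gamma=S\,\Delta u$ by the second equation of (\ref{L}). Hence
\[
F_t+F_\psi\Gamma=\beta\rho'\Gamma\sin d+\beta\rho(\Gamma-\phi_t)\cos d=\Gamma_y+\Gamma_\psi F.
\]

\emph{The equation in $t$.} Let $\psi(\cdot,0)$ be the solution given by Lemma \ref{bt} at $t=0$, and solve $\psi_t=\Gamma$ for each $y$. The solution is global because $\Gamma$ is periodic in $\psi$. It is $C^1$ in $y$ because $\Gamma_y$ and $\Gamma_\psi$ are continuous. The compatibility relation gives $(\psi_y-F)_t=\Gamma_\psi(\psi_y-F)$, so (\ref{BT}) holds for all $t$.

As $y\to\pm\infty$, $\psi(y,0)$ tends to a multiple of $\pi$, and such values are zeros of $\Gamma$ when $u=w=0$. By Gronwall's inequality, $\psi(y,t)\to\psi(\pm\infty,0)$ locally uniformly in $t$. The limits of $\phi$ are also independent of $t$. Thus $2\psi-\phi=\cB\phi$ at all times, and $u^+,w^+$ decay as required. Finally $\phi_t^+=2\Gamma+2w=-2w^+$. \qed

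\section{Proof of Lemma \ref{compl}}\label{appB}
Extend $q$ by zero to $\R$, and put $q_l=\cD^lq$ and $\alpha_l=R_\beta q_l$ on the whole line. Norms in this proof are taken over $\R$. By (\ref{flux}),
\begin{equation}
\|q_l\|\le\|q\|,\qquad\int_Y^\infty q_l^2\le\int_Y^\infty q^2,\qquad4\beta\sum_l(1-\cos\alpha_l(y))\le\|q\|^2.\label{tight}
\end{equation}
So $e^{\ii\alpha_l}\to1$ pointwise. The convergence is locally uniform, since $\|\alpha_l'\|\le\|q\|$ by (\ref{id}). Hence $q_l=\beta\sin\alpha_l-\alpha_l'\to0$ in distributions. It remains to show that $\{q_l\}$ is precompact in $L^2(\R_+)$.

Letting $y\to-\infty$ in (\ref{flux}) shows that $\|q_l\|^2-\|q_{l+1}\|^2$ is either $0$ or $8\beta$. So there is $l_0$ with $\cos\alpha_l(-\infty)=1$ for all $l\ge l_0$. Take $\lambda>\max(\beta,\|q\|^2/2)$ and put $\mu_l=R_\lambda q_l$, so that $|\mu_l|\le\pi/2$ and $\mu_l(-\infty)=0$. By (\ref{id}) and $\sin^2\mu=2(1-\cos\mu)-(1-\cos\mu)^2$,
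\[
\|q_l\|^2-2\lambda^2J_\lambda(q_l)=\|\mu_l'\|^2-\lambda^2\int_\R(1-\cos\mu_l)^2dy.
\]
By Lemma \ref{bianchi}, the left side is independent of $l\ge l_0$. We have $1-\cos\mu_l\le\sin^2\mu_l$, and (\ref{id}) gives $1-\cos\mu_l\le\|q\|^2/(2\lambda)$ and $\lambda\|\sin\mu_l\|\le\|q\|$. So the subtracted term lies between $0$ and $\|q\|^4/(2\lambda)$, and
\begin{equation}
\sup_{l\ge l_0}\|\mu_l'\|^2\le\|\mu_{l_0}'\|^2+\frac{\|q\|^4}{2\lambda}.\label{equi}
\end{equation}

As $\lambda\to\infty$, $\mu_{l_0}\to0$ uniformly and $\mu'_{l_0}$ stays bounded in $L^2$. Hence $\lambda\sin\mu_{l_0}=q_{l_0}+\mu_{l_0}'\rightharpoonup q_{l_0}$. Since $\|q_{l_0}\|^2=\|\mu_{l_0}'\|^2+\|\lambda\sin\mu_{l_0}\|^2$, weak lower semicontinuity of the norm gives $\|\mu_{l_0}'\|\to0$. So the right side of (\ref{equi}) tends to $0$.

Now write $q_l=\lambda\sin\mu_l-\mu_l'$. For large $\lambda$ the second term is small in $L^2$, uniformly in $l\ge l_0$. For fixed $\lambda$ the first term is bounded in $H^1$. Thus $\{q_l\}$ is totally bounded in $L^2(0,Y)$ for every $Y$. By the tail bound in (\ref{tight}), it is totally bounded in $L^2(\R_+)$. \qed

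\section{Proof of Lemma \ref{BM}}\label{appC}
For large $\lambda$, the function $z=\tan(R_\lambda q/2)$ is the unique solution of
\begin{equation}
z'=\lambda z-\tfrac12q(1+z^2)\label{z}
\end{equation}
that tends to $0$ at $+\infty$. Let $L^1_\gamma$ be the convolution Banach algebra of functions on $\R_+$ with norm $\|f\|_\gamma=\int_0^\infty e^{-\gamma r}|f(r)|\,dr$. Let $\tau_r$ be the right shift by $r$, which has norm $e^{-\gamma r}$. Put $g(y)=\|q(y+\cdot)\|_\gamma$. Then $g\to0$ at infinity, $\sup g\le\|q\|/\sqrt{2\gamma}$ and $\|g\|\le\|q\|/\gamma$.

For large $\gamma$, the right side of
\[
Z(y)=\tfrac12q(y+\cdot)+\tfrac12\int_0^\infty q(y+r)\,\tau_r\big(Z(y+r)*Z(y+r)\big)\,dr
\]
is a contraction of the unit ball of $C_b([0,\infty);L^1_\gamma)$, with constant $\sup g$. Its fixed point satisfies $\|Z(y)\|_\gamma\le g(y)$. For $\lambda\ge\gamma$, the Laplace transform of $Z(y)$ solves (\ref{z}) and tends to $0$, so it equals $z(y)$. Define $\tilde z$ and $\tilde Z$ in the same way from $\tilde q$.

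Let $p=q-\tilde q$ and $\delta=z-\tilde z$. Then
\[
\delta'=\big(\lambda-\tfrac12q(z+\tilde z)\big)\delta-\tfrac12p\,(1+\tilde z^2).
\]
For large $\lambda$, $\delta$ is bounded and $\delta(0)=0$. Therefore
\begin{equation}
\int_0^\infty e^{-\lambda y}p(y)\,\big(1+\tilde z(y)^2\big)\exp\Big(\frac12\int_0^yq(z+\tilde z)\Big)dy=0.\label{lap}
\end{equation}
Expand the exponential as a power series in the algebra. This shows that the factor multiplying $e^{-\lambda y}p(y)$ is $1$ plus the Laplace transform of an element $W(y)\in L^1_\gamma$, continuous in $y$, with
\[
\|W(y)\|_\gamma\le\Big(1+\frac{\|\tilde q\|^2}{2\gamma}\Big)\exp\frac{\|q\|(\|q\|+\|\tilde q\|)}{2\gamma}-1\le\frac12
\]
for large $\gamma$. By uniqueness of the Laplace transform, (\ref{lap}) gives $p=-\int_0^\infty p(y)\,\tau_yW(y)\,dy$ in $L^1_\gamma$. Hence $\|p\|_\gamma\le\frac12\|p\|_\gamma$, and $p=0$. \qed

\section{Proof of Lemma \ref{sob}}\label{appD}
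By (\ref{PM}), $w$ has one more derivative than $\phi$. So $\phi(t)=\phi^0-2\int_0^tw$ shows inductively that $q(t)\in H^\infty$. Since $\|q\|^2\le2\beta$, we have $(R_\beta q)(-\infty)=0$. Hence $\cD$ preserves $H^\infty$ and, by Lemma \ref{bianchi}, it preserves $\|q\|$ and $J_\lambda(q)$ for all large $\lambda$.

\emph{The flow conserves $J_\lambda$.} Take $\lambda>\max(1,\|q\|^2/2)$. Write a nonzero real solution of the continuous Lax pair as $\Psi=|\Psi|\,\mathbf n$, with $\mathbf n=(\cos\frac\theta2,\sin\frac\theta2)^T$. Then $\mu=\theta+\phi$ solves (\ref{R}), and
\[
(\ln|\Psi|)_y=-\tfrac\lambda2\cos\mu,\qquad(\ln|\Psi|)_t=\mathbf n^TV\mathbf n.
\]
Choose $\Psi$ so that $\mu=R_\lambda q$ at $t=0$. Then $\theta(\pm\infty,0)\in2\pi\Z$. As $y\to\pm\infty$, $V$ tends to a constant diagonal matrix, locally uniformly in $t$. So $\theta(y,t)\to\theta(\pm\infty,0)$, locally uniformly in $t$. It follows that $\mu=R_\lambda q$ for all $t$, and that $\mathbf n^TV\mathbf n$ has the same limit $-\lambda/(\lambda^2-1)$ at both ends. Integrating $d\ln|\Psi|$ around the rectangle $[-Y,Y]\times[0,t]$ and letting $Y\to\infty$ gives $J_\lambda(q(t))=J_\lambda(q(0))$.

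\emph{Expansion in $1/\lambda$.} This step is the classical construction of the modified KdV integrals. Give $q$ and $\partial_y$ weight one. Eq.~(\ref{R}) has a formal solution $\sum_{j\ge1}\lambda^{-j}\mu_j$, where $\mu_j$ is an odd differential polynomial of weight $j$ with linear part $\partial_y^{j-1}q$. The difference $\delta$ between $R_\lambda q$ and the $n$-th partial sum satisfies $\delta'=\lambda(1+o(1))\delta+O_{L^2}(\lambda^{-n})$, with $o(1)$ uniform in $y$. Multiplying by $\delta$ and integrating gives $\|\delta\|=O(\lambda^{-n-1})$.

So $2\lambda^2J_\lambda$ has an asymptotic expansion. Its coefficient of $\lambda^{-2j}$ is $(-1)^jI_j$, where
\[
I_j=\|\partial_y^jq\|^2+\int_\R Q_j\,dy
\]
and $Q_j$ is a universal sum of monomials of weight $2j+2$ and degree $n\ge4$. Each $I_j$ is invariant under the flow and under $\cD$. After integration by parts, the Gagliardo-Nirenberg inequality bounds the integral of such a monomial by $K\|q\|^{n-\sigma}\|\partial_y^jq\|^\sigma$, where $\sigma=2-(n-2)/(2j)<2$. Hence $\|q\|$ and $I_3$ bound $\|\cD^lq(t)\|_{H^3}$, uniformly in $l$, $t$ and $h$.

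Finally $\phi_y^{(l)}=\sin\phi^{(l)}-\cD^lq$ and $\|\sin\phi^{(l)}\|^2\le2E(\phi^0)$. Differentiating the first relation three times gives the stated bound. \qed

\end{document}
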